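\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bsdot}[1]{\dot{\boldsymbol{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\real}{\text{\upshape\textsc{real}}}
\newcommand{\realc}{\real_{\mathrm c}}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Generic rigidity of polyhedra]{A short proof of generic rigidity for
polyhedra with edge length and coplanarity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
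Himmelmann, Schulze and Winter proved that a generic convex polyhedron is
first-order rigid when its edge lengths are fixed and its faces must stay flat.
We give a short, self-contained proof. After one explicit projective
transformation, and with lengths measured in a Lorentzian metric, rigidity
follows from a sum of squares. A rank argument then brings us back to the
Euclidean metric. The proof shows more, namely that a generic projective image of
any convex polyhedron is first-order rigid. Together with a theorem of Whiteley,
this also yields generic rigidity in every dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider deformations of a convex polytope in which every edge keeps its
length and every facet stays flat, while the angles within the faces are free to
change. A cube can be sheared in this way, so convexity alone does not force
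rigidity. Himmelmann, Schulze and Winter \cite{HSW} conjectured that in dimension
$d\ge3$ such behavior is confined to special realizations. Their main theorem
confirms this for \emph{polyhedra}, that is, for $d=3$.

\begin{theorem}[{\cite[Theorem 1.2]{HSW}}]\label{thm:generic}
The combinatorial type of every convex polyhedron is generically rigid: each of
its generic Zariski convex realizations is first-order rigid, and rigid.
\end{theorem}

The terms are those of \cite{HSW} and are recalled in
Definition~\ref{def:generic}. The purpose of this article is to give a simpler
proof. We obtain Theorem~\ref{thm:generic} from a stronger statement, which is
the case $d=3$ of \cite[Conjecture 6.1]{HSW}.

\begin{theorem}\label{thm:projective}
If $P\subset\RR^3$ is a convex polyhedron, then $TP$ is first-order rigid for a
generic projective transformation $T$.
\end{theorem}

The idea is that the rigidity matrix depends polynomially on the bilinear form
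used to measure the edges. To bound its generic rank we may therefore use any
form, even an indefinite one. Each face contributes a quadratic identity for the
first-order motions. In Euclidean space the sum of these identities has no sign.
In Minkowski space the cosines of the dihedral angles become hyperbolic cosines,
and in a suitable projective position we get a sum of squares.

Both theorems extend to all dimensions $d\ge3$ (Theorem~\ref{thm:higher}). This
settles \cite[Conjectures 1.1 and 6.1]{HSW}; the first of these is listed as open
for $d\ge4$ in \cite{AWZ}.

\begin{remark}\label{rem:earlier}
The proof is related to earlier work in several ways.
\begin{itemize}
\item \emph{The original proof} \cite{HSW} is the only other proof of
Theorem~\ref{thm:generic} known to us. Table~\ref{tab:comparison} compares the
two. Like that proof, ours uses that a polyhedron has a triangular face or a
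vertex of degree three, and that a tetrahedron can be stacked on a triangle.

\item \emph{Gluck's theorem} \cite{Gluck} treats simplicial polyhedra. From it
comes the principle that one configuration of full rank suffices. Moving between
metrics of different signature is familiar for bar-joint frameworks
\cite{SW,GT}.

\item \emph{Balanced cellulations.} The Gauss image of a convex spacelike
polyhedral surface in Minkowski space is a geodesic graph in the hyperbolic plane,
and it is in equilibrium when weighted by the edge lengths; see Fillastre and
Prosanov \cite{FP}. Our sum of squares is essentially the second variation of the
weighted length of this graph. Its positivity is the convexity of hyperbolic
distance, which also underlies Colin de Verdi\`ere's version of Tutte's theorem
for surfaces \cite{CdV}.

\item \emph{Sums of quadratic identities} over polygons were used by Schlenker
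\cite{Schlenker} to prove rigidity of polyhedra with rigid faces, also in
Minkowski space. Winter \cite{Winter} pairs the closing condition of each facet
with the variation of its normal, as we do, but with the dihedral angles fixed in
place of the edge lengths.
\end{itemize}
What we add is a position in which this positivity applies to a closed
polyhedron, and the transfer to the Euclidean problem. No result of these papers
is used in the proofs of Theorems~\ref{thm:generic} and~\ref{thm:projective}.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.23\textwidth}|p{0.38\textwidth}|p{0.27\textwidth}|}
\hline
 & \cite{HSW} & this article\\ \hline
source of rigidity & induction on well-contractible edges & a sum of squares\\ \hline
construction & Tutte embeddings and Maxwell-Cremona lifts & one projective map\\ \hline
limit arguments & for embeddings, lifts and flexes & none\\ \hline
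passage to generic realizations & irreducibility of the realization space &
density\\ \hline
\end{tabular}
\medskip
\caption{The ingredients of the two proofs of Theorem~\ref{thm:generic}.}
\label{tab:comparison}
\end{table}

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes the definitions and records the rank criterion
for rigidity. Section~\ref{sec:generic} proves Theorems~\ref{thm:generic}
and~\ref{thm:projective}; all of the geometry is in
Section~\ref{sec:lorentz}. Section~\ref{sec:outlook} treats higher dimensions.

\section{Polytopes, realizations and rigidity}\label{sec:notation}

\subsection{Realizations}

Let $\mathcal P$ be the combinatorial type of a convex $d$-polytope, with
vertices $V$, edges $E$ and facets $F$. We write $i\sim\sigma$ if the vertex $i$
belongs to the facet $\sigma$, and $x\cdot y$ for the standard inner product.

A \emph{realization} $(\bs p,\bs a)$ consists of points $p_i\in\RR^d$, $i\in V$,
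and unit vectors $a_\sigma\in\RR^d$, $\sigma\in F$, with
$a_\sigma\cdot(p_j-p_i)=0$ for all $i,j\sim\sigma$. It is \emph{convex} if
$a_\sigma\cdot(p_j-p_i)<0$ for all $i\sim\sigma$ and $j\not\sim\sigma$. The
realizations form a real algebraic set $\real(\mathcal P)$. The convex ones form
the subset $\realc(\mathcal P)$, and we identify them with the convex polytopes
of type $\mathcal P$. A realization is \emph{rigid} if every path in
$\real(\mathcal P)$ that starts at it and preserves the edge lengths consists of
congruent realizations.

Let $P$ be a convex polytope and $T$ a projective transformation that sends no
vertex of $P$ to infinity. Then $TP$ denotes the realization with vertices
$T(p_i)$. It need not be convex, but each of its facets spans a hyperplane, which
determines the normal up to an irrelevant sign. We represent $T$ by an invertible
$(d+1)\times(d+1)$ matrix. A statement holds for \emph{generic} $T$ if it holds
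outside a proper algebraic subset of the space of matrices.

\subsection{First-order theory}

A \emph{first-order motion} of $(\bs p,\bs a)$ is a solution $(\bsdot p,\bsdot a)$
of the linear system
\begin{align}
(p_j-p_i)\cdot(\dot p_j-\dot p_i)&=0 &&\text{for } ij\in E,\label{eq:edge}\\
\dot a_\sigma\cdot(p_j-p_i)+a_\sigma\cdot(\dot p_j-\dot p_i)&=0
 &&\text{for } i,j\sim\sigma,\label{eq:face}\\
a_\sigma\cdot\dot a_\sigma&=0 &&\text{for } \sigma\in F.\label{eq:normal}
\end{align}
The matrix of this system is the \emph{rigidity matrix} $\mathcal R(\bs p,\bs a)$,
and its \emph{corank} is the dimension of its kernel. The motion is
\emph{trivial} if $\dot p_i=Ap_i+b$ and $\dot a_\sigma=Aa_\sigma$ for some
skew-symmetric $A$ and some $b\in\RR^d$. Such motions are also trivial in the
sense of \cite{HSW}. The realization is \emph{first-order rigid} if all its
first-order motions are trivial.

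The following criterion is standard. We include a proof that covers degenerate
realizations.

\begin{lemma}\label{lem:rank}
A realization is first-order rigid if and only if
$\corank\mathcal R(\bs p,\bs a)\le D:=\binom{d+1}2$. In this case it is rigid.
\end{lemma}

\begin{proof}
The pairs $(A,b)$ form a space of dimension $D$, which gives one direction. Assume
now that the corank is at most $D$. Let $W$ be the span of all $p_j-p_i$ and all
$a_\sigma$, and let $k$ be its codimension. Every $(\bsdot p,\bsdot a)$ with
values in $W^\perp$ is a first-order motion, and so is every trivial motion within
$W$. If $k\ge1$, the corank is thus at least
$k(|V|+|F|)+\binom{d-k+1}2>kd+\binom{d-k+1}2\ge D$. Hence $W=\RR^d$. Distinct pairs
$(A,b)$ then give distinct motions, and these fill the kernel.

Up to row scaling, $\mathcal R$ is the Jacobian of the equations for the set $X$
of realizations with the given edge lengths. Near $(\bs p,\bs a)$, the set $X$
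therefore lies in a $D$-dimensional manifold, and so agrees with the
$D$-dimensional orbit of $(\bs p,\bs a)$ under isometries. This orbit is thus open
and closed in $X$, and no path leaves it.
\end{proof}

If the vertices of $\sigma$ span a hyperplane, then \eqref{eq:face} and
\eqref{eq:normal} can be solved for $\dot a_\sigma$ precisely when
\begin{equation}\label{eq:flat}
a_\sigma\cdot\dot p_i\ \text{ is an affine function of $p_i$, for $i\sim\sigma$},
\end{equation}
and the solution is unique. We then say that $\bsdot p$ \emph{keeps $\sigma$
flat}. This condition does not depend on the length of $a_\sigma$, and for a
triangle it always holds. For realizations of the form $TP$ we accordingly omit
$\bsdot a$ and call $\bsdot p$ the motion.

\section{Generic rigidity of polyhedra}\label{sec:generic}

\subsection{Overview of this section}

The proof consists of three reductions and one computation.
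\begin{enumerate}
\item It suffices to show that the first-order rigid realizations are dense among
the convex ones (Lemma~\ref{lem:dense}). Theorem~\ref{thm:projective} provides
this.
\item By stacking, we may assume that $P$ has a vertex of degree three.
\item It suffices to find one projective image of $P$ and one symmetric bilinear
form for which the space of motions has dimension at most six.
\item Such an image and such a form can be written down (Lemma~\ref{lem:key}).
\end{enumerate}
We first carry out the reductions, and then prove Lemma~\ref{lem:key} in
Section~\ref{sec:lorentz}.

\subsection{Generic realizations}

\begin{definition}[{\cite[Section 5.3]{HSW}}]\label{def:generic}
A realization is \emph{generic} if it maximizes the rank of $\mathcal R$ on every
irreducible component of $\real(\mathcal P)$ that contains it. It is \emph{Zariski
convex} if it belongs to the Zariski closure of $\realc(\mathcal P)$. The type
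$\mathcal P$ is \emph{generically rigid} if all realizations with both properties
are first-order rigid.
\end{definition}

\begin{lemma}\label{lem:dense}
If the first-order rigid convex realizations are dense in $\realc(\mathcal P)$,
then $\mathcal P$ is generically rigid.
\end{lemma}

\begin{proof}
These realizations are Zariski dense in the Zariski closure $X$ of
$\realc(\mathcal P)$, so every irreducible component of $X$ contains one of them.
Let $(\bs p,\bs a)\in X$ be generic. It lies in a component of $X$, which in turn
lies in a component $Z$ of $\real(\mathcal P)$. Since $Z$ contains a realization of
corank at most $D$, the corank at $(\bs p,\bs a)$ is at most $D$. Now apply
Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:generic} and~\ref{thm:projective}}
\label{sec:proof}

Let $P$ be a convex polyhedron, let $Q=TP$ have vertices $q_i$, and let $S$ be a
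symmetric $3\times3$ matrix. An \emph{$S$-motion} of $Q$ is a map
$\bsdot q\colon V\to\RR^3$ that keeps all faces flat and satisfies
\[
(q_j-q_i)^{\top}S\,(\dot q_j-\dot q_i)=0\qquad\text{for all } ij\in E.
\]
We write $M_S(Q)$ for the space of $S$-motions. For the identity matrix $I$, the
space $M_I(Q)$ consists of the first-order motions.

\begin{lemma}\label{lem:key}
If the convex polyhedron $P$ has a vertex of degree three, then there are a
projective transformation $T$ and a symmetric matrix $S$ with
$\dim M_S(TP)\le6$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
\emph{Case 1: $P$ has a vertex of degree three.}
Form the system \eqref{eq:edge}--\eqref{eq:normal} for $TP$, with $S$ inserted in
\eqref{eq:edge} and with $a_\sigma$ taken to be the cross product of two fixed
consecutive edge vectors of $\sigma$. Its solution space is isomorphic to
$M_S(TP)$, and its coefficients are rational functions of $(T,S)$. By
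Lemma~\ref{lem:key}, some minor $\mu(T,S)$ of order $3|V|+3|F|-6$ is not
identically zero.

The positive definite matrices form an open set. So we can fix one of them, say
$S=L^\top L$, for which $\mu(\,\cdot\,,S)$ is not identically zero. Then
$\dim M_S(TP)\le6$ for generic $T$. The map $\bsdot q\mapsto L\bsdot q$ is an
isomorphism from $M_S(TP)$ to $M_I(LTP)$, because $Lx\cdot Ly=x^\top Sy$ and
\eqref{eq:flat} is invariant under linear changes of coordinates. By
Lemma~\ref{lem:rank}, $LTP$ is first-order rigid for generic $T$. As
$T\mapsto LT$ is a linear automorphism of the space of $4\times4$ matrices, the
claim follows.

\emph{Case 2: $P$ has no vertex of degree three.}
Then $P$ has a triangular face $\Delta$, since $2|E|\ge4|V|$ and $2|E|\ge4|F|$
together would contradict Euler's formula. Stack a low tetrahedron with apex $o$
on $\Delta$. This gives a convex polyhedron $P^+$ whose faces are three triangles
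at $o$ and the faces of $P$ other than $\Delta$. By Case~1, $TP^+$ is first-order
rigid for generic $T$.

A first-order motion of $TP$ preserves the side lengths of $\Delta$. After
subtracting a trivial motion, it therefore vanishes on $\Delta$. Assigning
velocity zero to $o$ extends it to a first-order motion of $TP^+$, so it is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $P$ be any convex realization. If $T$ is generic and close to the identity,
then $TP$ is convex and close to $P$, and it is first-order rigid by
Theorem~\ref{thm:projective}. Now apply Lemmas~\ref{lem:dense}
and~\ref{lem:rank}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}: a sum of squares in Minkowski space}
\label{sec:lorentz}

Let $o$ be a vertex of degree three. We call the three faces $\tau_1,\tau_2,\tau_3$
at $o$ the \emph{walls}, and all other faces \emph{cap faces}. After an affine
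transformation, $p_o=0$, the wall $\tau_k$ lies in the plane $x_k=0$, and $P$ lies
in the non-negative orthant. Let $o_k$ be the neighbor of $o$ on the $x_k$-axis.
Each cap face $\sigma$ is defined by an inequality $b_\sigma\cdot x\le1$.

\subsubsection*{The transformation}
Put $u:=(1,1,1)^\top$. Choose $N$ so large that $N\,u\cdot p_i>1$ for all
$i\ne o$, and that $a_\sigma:=Nu-b_\sigma$ has positive entries for all cap faces
$\sigma$. For the wall $\tau_k$, let $a_{\tau_k}$ be the $k$-th standard basis
vector. Define
\[
T(x):=\frac{x}{N\,u\cdot x-1},\qquad q_i:=T(p_i),\qquad Q:=TP.
\]
Then $q_o=0$. For $i\ne o$ the point $q_i$ is a positive multiple of $p_i$, and
for each cap face $\sigma$ we have
\[
a_\sigma\cdot q_i-1=\frac{1-b_\sigma\cdot p_i}{N\,u\cdot p_i-1}\ \ge\ 0,
\]
with equality exactly if $i\sim\sigma$. In particular the $a_\sigma$ are normals
of the faces of $Q$, though not of unit length. We need two consequences.

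\begin{enumerate}
\item[(P1)] Each cap face $\sigma$ of $Q$ is a convex polygon, since the
denominator of $T$ is positive on it. If $\sigma$ shares the edge $e$ with a wall
or cap face $\tau$, then $a_\tau\cdot x$ attains its minimum over this polygon
exactly on $e$.

\item[(P2)] The boundary of $\tau_3$ consists of the edges $oo_1$ and $oo_2$ on
the axes, and a chain of edges from $o_1$ to $o_2$. In $Q$, each edge vector
$(v_1,v_2,0)$ of this chain has $v_1<0<v_2$. Indeed, the polar angle in the
$x_1x_2$-plane increases along the chain in $P$, hence also in $Q$, and each edge
of the chain lies in a plane $a_\sigma\cdot x=1$ with positive coefficients.
\end{enumerate}

\begin{example}
For the unit cube and $N=2$, the vertices of $Q$ are the origin, the point
$(\frac15,\frac15,\frac15)$, and the permutations of $(1,0,0)$ and
$(\frac13,\frac13,0)$. The three cap faces form a convex surface that bulges
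towards the origin, and the walls are non-convex quadrilaterals.
\end{example}

\subsubsection*{The metric}
Let $S:=2I-uu^\top$, and write
\[
\ip xy:=x^\top Sy=2\,x\cdot y-(u\cdot x)(u\cdot y).
\]
The eigenvalues of $S$ are $2,2,-1$, and $S^{-1}=\frac12(I-uu^\top)$. For each
face put $n_\sigma:=S^{-1}a_\sigma$, so that
\[
\ip{n_\sigma}{x}=a_\sigma\cdot x,\qquad
\ip{n_\sigma}{n_\tau}=-\tfrac12\sum_{k\ne l}(a_\sigma)_k\,(a_\tau)_l .
\]
If $\sigma$ is a cap face, then $\ip{n_\sigma}{n_\tau}<0$ for every face $\tau$,
including $\tau=\sigma$. We rescale $a_\sigma$ and $n_\sigma$ by a positive factor
to get $\ip{n_\sigma}{n_\sigma}=-1$ for all cap faces. The form is positive
definite on the plane $n_\sigma^\perp$ parallel to a cap face, and also on each
coordinate axis. Hence every edge has a positive length $\ell_e$ with respect to
$\ip\cdot\cdot$.

\medskip
Now let $\bsdot q$ be an $S$-motion of $Q$ that satisfies the six linear
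conditions
\begin{equation}\label{eq:pin}
\dot q_o=0,\qquad (\dot q_{o_1})_3=(\dot q_{o_2})_1=(\dot q_{o_3})_2=0 .
\end{equation}
The lemma follows once we show that $\bsdot q=0$. For an oriented edge $e=ij$ put
\[
v_e:=q_j-q_i,\qquad w_e:=\dot q_j-\dot q_i,\qquad
y_{\sigma e}:=\ip{n_\sigma}{w_e},
\]
where $\sigma$ is either of the two faces at $e$. We have $\ip{v_e}{w_e}=0$, and
both the $v_e$ and the $w_e$ sum to zero around each face.

\subsubsection*{Step 1: $y_{\tau e}=0$ for every wall $\tau$ and every edge $e$ of $\tau$}
By cyclic symmetry it suffices to consider $\tau_3$. On this face, the third
coordinate of $\bsdot q$ is an affine function by \eqref{eq:flat}. It vanishes at
$o$ and $o_1$ by \eqref{eq:pin}, so it equals $\gamma x_2$ for some
$\gamma\in\RR$. For an edge of $\tau_3$ with $v_e=(v_1,v_2,0)$ and
$w_e=(w_1,w_2,w_3)$, this gives $w_3=\gamma v_2$ and
\[
0=\ip{v_e}{w_e}=(v_1-v_2)(w_1-w_2)-\gamma\,(v_1+v_2)\,v_2 .
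\]
By (P2) we have $v_1\ne v_2$, and so
\[
w_1-w_2=\gamma\Big(\frac{2v_1v_2}{v_1-v_2}-v_2\Big).
\]
Summing around $\tau_3$ leaves $\gamma\sum v_1v_2/(v_1-v_2)=0$. The two edges on
the axes contribute zero to this sum, and by (P2) every other edge contributes a
positive term. Hence $\gamma=0$.

\subsubsection*{Step 2: an identity for each cap face}
Let $\sigma$ be a cap face, with its edges oriented cyclically. In the Euclidean
plane $(n_\sigma^\perp,\ip\cdot\cdot)$, let $\nu_e$ be the inward unit normal of
the edge $e$. The vectors orthogonal to $v_e$ are spanned by $\nu_e$ and
$n_\sigma$, so
\[
w_e=\ip{\nu_e}{w_e}\,\nu_e-y_{\sigma e}\,n_\sigma .
\]
Summing around $\sigma$ gives $\sum_e\ip{\nu_e}{w_e}\,\nu_e=0$. After a quarter
turn of the plane, this reads $\sum_e\ip{\nu_e}{w_e}\,v_e/\ell_e=0$. By
\eqref{eq:flat} there is a linear functional that sends each $v_e$ to
$y_{\sigma e}$. Applying it, we get
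\begin{equation}\label{eq:face_identity}
\sum_{e\subset\sigma}\frac{\ip{\nu_e}{w_e}\,y_{\sigma e}}{\ell_e}=0 .
\end{equation}

Let $\tau$ denote the other face at $e$. Since $n_\tau$ is orthogonal to $v_e$, we
can write
\[
n_\tau=c_e\,n_\sigma+s_e\,\nu_e .
\]
Here $c_e=-\ip{n_\sigma}{n_\tau}>0$, and $s_e=a_\tau\cdot\nu_e>0$ by (P1). It
follows that $\ip{\nu_e}{w_e}=(y_{\tau e}-c_e\,y_{\sigma e})/s_e$, and
\eqref{eq:face_identity} becomes
\begin{equation}\label{eq:face_identity_2}
\sum_{e\subset\sigma}
\frac{c_e\,y_{\sigma e}^2-y_{\sigma e}\,y_{\tau e}}{s_e\,\ell_e}=0 .
\end{equation}
Each term is independent of the orientation of $e$.

\subsubsection*{Step 3: summation}
If $\tau$ is also a cap face, then $\ip{n_\tau}{n_\tau}=-1$ says that
$c_e^2=1+s_e^2$. Thus $c_e>1$, and both $c_e$ and $s_e$ are unchanged when
$\sigma$ and $\tau$ are swapped. If $\tau$ is a wall, then $y_{\tau e}=0$ by
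Step~1. Adding \eqref{eq:face_identity_2} over all cap faces therefore gives
\begin{equation}\label{eq:sos}
\sum_{\substack{e=\sigma\cap\tau\\ \sigma,\tau\text{ cap faces}}}
\frac{(c_e-1)(y_{\sigma e}^2+y_{\tau e}^2)+(y_{\sigma e}-y_{\tau e})^2}{s_e\,\ell_e}
\;+\sum_{\substack{e=\sigma\cap\tau\\ \sigma\text{ cap face},\ \tau\text{ wall}}}
\frac{c_e\,y_{\sigma e}^2}{s_e\,\ell_e}\;=\;0,
\end{equation}
where each edge is counted once. All terms are non-negative, so $y_{\sigma e}=0$
for every cap face $\sigma$ and every edge $e$ of $\sigma$.

Together with Step~1, this shows that each $w_e$ is parallel to both faces at $e$,
and hence is a multiple of $v_e$. Since $\ip{v_e}{w_e}=0$ and
$\ip{v_e}{v_e}>0$, we get $w_e=0$. The edge graph is connected and $\dot q_o=0$,
so $\bsdot q=0$. This completes the proof of Lemma~\ref{lem:key}.\qed

\begin{remark}
In the Euclidean metric, Step~2 goes through with $c_e$ the cosine of the exterior
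dihedral angle. Then $|c_e|<1$, and the terms of the first sum in \eqref{eq:sos}
are indefinite. This is the reason for changing the signature. The particular
matrix $S$ is chosen so that the walls are lightlike, which is what allows the six
conditions \eqref{eq:pin} to hold all three of them in place.
\end{remark}

\section{Further discussion and outlook}\label{sec:outlook}

\subsection{Higher dimensions}

It was observed in \cite[Section 6.1]{HSW} that Theorem~\ref{thm:projective} would
imply its analogue in higher dimensions. We carry out this deduction, using one
external result.

\begin{theorem}[{Whiteley \cite[Theorem 8.6]{Whiteley}}]\label{thm:whiteley}
Let $P\subset\RR^d$ be a convex $d$-polytope with $d\ge3$. The bar-joint framework
obtained from its edge graph by triangulating each $2$-face with diagonals is
first-order rigid in $\RR^d$.
\end{theorem}

\begin{theorem}\label{thm:higher}
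Let $P\subset\RR^d$ be a convex $d$-polytope with $d\ge3$. Then $TP$ is
first-order rigid for generic $T$, and the combinatorial type of $P$ is
generically rigid.
\end{theorem}

\begin{proof}
Assume $d\ge4$. The second claim follows from the first by
Lemma~\ref{lem:dense}, as before. With suitably scaled normals, the rigidity
matrix of $TP$ is rational in $T$. So it suffices to find one first-order rigid
projective image of $P$.

Call a $3$-face \emph{good} if it is first-order rigid within its affine span. By
Lemma~\ref{lem:rank}, a good face stays good under projective transformations
close to the identity. By Theorem~\ref{thm:projective}, any given $3$-face can be
made good by a projective transformation of its span that is arbitrarily close to
the identity, and this extends to such a transformation of $\RR^d$. Treating the
$3$-faces one at a time, we obtain a convex projective image $Q$ of $P$ in which
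all of them are good.

Let $\bsdot q$ be a first-order motion of $Q$. A vector $z$ orthogonal to a
$2$-face is a linear combination of the normals of the facets containing that
face. By \eqref{eq:flat}, $z\cdot\dot q_i$ is therefore an affine function on the
$2$-face. It follows that, for each $3$-face $K$, the orthogonal projection of
$\bsdot q$ onto the direction space of $K$ is a first-order motion of $K$. Since
$K$ is good, $(q_j-q_i)\cdot(\dot q_j-\dot q_i)=0$ for all vertices $i,j$ of $K$.
Every $2$-face lies in a $3$-face, so this holds for all diagonals of $2$-faces. By
Theorem~\ref{thm:whiteley}, $\bsdot q$ is trivial.
\end{proof}

\subsection{Other questions}

The return from the Lorentzian to the Euclidean metric is algebraic, and gives no
information on which projective images are exceptional. In particular, it does not
decide the question from \cite{HSW} of whether a flexible polytope must have
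parallel edges.

\begin{question}
Is there a geometric condition, satisfied by some projective image of every convex
polyhedron, that guarantees first-order rigidity in the Euclidean metric?
\end{question}

\begin{thebibliography}{99}

\bibitem{AWZ}
M.~Adrian-Himmelmann, M.~Winter and Z.~Zhang.
Deformations and second-order rigidity of polytopes.
arXiv:2607.09252, 2026.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Comment rendre g\'eod\'esique une triangulation d'une surface?
\emph{Enseign. Math.} 37:201--212, 1991.

\bibitem{FP}
F.~Fillastre and R.~Prosanov.
Polyhedral surfaces in flat (2+1)-spacetimes and balanced cellulations on
hyperbolic surfaces.
arXiv:2312.14266.

\bibitem{Gluck}
H.~Gluck.
Almost all simply connected closed surfaces are rigid.
In \emph{Geometric Topology}, pages 225--239. Springer, 1975.

\bibitem{GT}
S.~J.~Gortler and D.~P.~Thurston.
Generic global rigidity in complex and pseudo-Euclidean spaces.
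In \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70. Springer, 2014.

\bibitem{HSW}
M.~Himmelmann, B.~Schulze and M.~Winter.
Rigidity of polytopes with edge length and coplanarity constraints.
arXiv:2505.00874, 2025.

\bibitem{SW}
F.~V.~Saliola and W.~Whiteley.
Some notes on the equivalence of first-order rigidity in various geometries.
arXiv:0709.3354, 2007.

\bibitem{Schlenker}
J.-M.~Schlenker.
Small deformations of polygons.
arXiv:math/0410058, 2004.

\bibitem{Whiteley}
W.~Whiteley.
Infinitesimally rigid polyhedra. I. Statics of frameworks.
\emph{Trans. Amer. Math. Soc.} 285(2):431--465, 1984.

\bibitem{Winter}
M.~Winter.
A short polyhedral proof of the infinitesimal Stoker conjecture.
arXiv:2609.14645, 2026.

\end{thebibliography}

\end{document}
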